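\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\ol}{\overline}
\newcommand{\M}{\overline{M}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\cyc}[1]{\langle #1\rangle}
\newcommand{\spec}{\operatorname{Spec}}

\title{Motivic Gromov-Witten Classes without Stable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the motivic tree-level system of Gromov-Witten invariants of a
convex variety from a single dimension estimate for schemes of morphisms.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A smooth projective variety $V$ over a field $k$ is \emph{convex} if
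$H^1(\pp^1,f^*T_V)=0$ for every $f:\pp^1\to V$ defined over an extension of
$k$. The main result of Behrend and Manin \cite[Theorems~7.5 and~9.2]{BM}
is that the correspondences
\[h(V)^{\otimes n}\longrightarrow h(\M_{0,n})\]
given by the rational curves on such a variety satisfy the axioms of
Kontsevich and Manin \cite{KM} on the level of Chow motives. More precisely,
they form a natural transformation of functors on a category of forests.

The proof in \cite{BM} goes through the moduli space of stable maps, as do
the later treatments \cite{FP} and \cite{B1}. One has to construct this
space, prove that it is separated and proper, contract unstable components
in families, and work with cycles on a stack or on its coarse space. We give
a proof which needs none of this. It has three steps.

\medskip

A. Let $W$ be the scheme of all morphisms of class $\beta$ from stable
$n$-pointed curves of genus zero to $V$. It is smooth and quasi-projective.
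The correspondence is the closure of its image in $V^n\times\M_{0,n}$,
counted with the degree of $W$ over the image. For $W$ itself the splitting
axiom is a tautology: a morphism from a union of two curves is a pair of
morphisms which agree at the node.

\medskip

B. The morphism $W\to V^n\times\M_{0,n}$ is proper outside a closed set
$\partial W$. We show that every fiber of $\partial W$ over
$V\times\M_{0,n}$ has dimension less than the relative dimension of $W$
(Proposition~\ref{main}). The proof consists of blowing up a ruled surface
and counting parameters.

\medskip

C. By this estimate, $\partial W$ is too small to carry a correction term
when we restrict to a boundary divisor of $\M_{0,n}$ or to the diagonal of
$V$. So the tautology of Step~A becomes an identity in the Chow group. The
other axioms do not need the estimate.

\medskip

The cycle of Step~A, without its multiplicities, was proposed as a candidate
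in \cite[2.3.8]{KM}. The scheme $W$ occurs in the proof of
\cite[Proposition~7.4]{BM} as an open part of the stack, and its smoothness
is standard. To discard a limit set of small dimension is the idea behind the
pseudocycles of symplectic geometry \cite{RT}, \cite{MS}, and to find
rational curves by resolving a map from a surface is Mori's \cite{Mo}. The
closest algebraic predecessor is the paper of Li and Tian \cite{LT}. They
prove the numerical composition law for $G/P$ without stable maps, using
Hilbert schemes of graphs, a count of reducible curves, general translates of
subvarieties and a K\"unneth decomposition of the diagonal. What we add is
the estimate for all fibers in Step~B and its use in Step~C. It replaces both
the group action and the decomposition of the diagonal, and it gives
identities of correspondences for every convex variety.

Two further facts come out of the proof. The classes with $n\geq3$ satisfy
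the axioms with integer coefficients, and the degree need not be bounded by
the characteristic, as it is in \cite{BM}. (Poma \cite{P} removed this bound
by means of virtual classes on Artin stacks.)

Part~I contains the geometry. Part~II deduces the main result,
Theorem~\ref{gw}. Stable maps appear only in the last section, where we check
that our classes equal those of \cite{BM} whenever the latter are defined. We
do not reprove the existence of the stacks, and the proof of
Theorem~\ref{gw} makes no use of it. Numbers in \cite{BM} refer to the text
of October 18, 1995. One convention of that text has to be made precise; see
Remark~\ref{places}.

\subsection*{Notation}

Throughout, $k$ is any field and $V$ is convex of pure dimension $m$. Let
$H_2(V)^+$ be the semigroup of homomorphisms
$\beta:\operatorname{Pic}V\to\mathbb Z$ which are non-negative on ample
sheaves. A non-zero $\beta$ is then positive on every ample sheaf. The
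\emph{class} of a morphism $f$ from a curve to $V$ is
$L\mapsto\deg f^*L$. We put $c(\beta)=-\beta(\omega_V)$ and
$\dim\varnothing=-\infty$. The set $S$ with a new element $t$ adjoined is
written $S+t$. A morphism and its product with an identity are denoted by the
same letter.

\part{Schemes of Morphisms}

\section{Limit Sets}

Let $\phi:W\to Y$ be a morphism from a smooth quasi-projective scheme of pure
dimension $e$ to a smooth projective one. A \emph{completion} of $W$ is a
projective scheme $\ol W$, containing $W$ as a dense open subscheme, to which
$\phi$ extends. Taking a closure of the graph of $\phi$ produces one.

\begin{defn}
Given a completion, we define the \emph{class} and the \emph{limit set} of
$W$ to be
\[\cyc{W}=\phi_*[\ol W]\in A_e(Y),\qquad
\partial W=\phi(\ol W\setminus W).\]
\end{defn}

The pushforward of a cycle is computed at its generic points. Hence $\cyc W$
is independent of the completion, and does not change if $W$ is replaced by a
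dense open subscheme.

\begin{lem}\label{restrict}
Let $i:Y'\to Y$ be a smooth closed subscheme of pure codimension $r$. Assume
that $W'=W\times_YY'$ is smooth of pure dimension $e-r$ and that
$\dim(\partial W\cap Y')<e-r$. Then $i^*\cyc W=\cyc{W'}$ in $A_{e-r}(Y')$.
\end{lem}

\begin{proof}
Gysin maps commute with proper pushforward and with restriction to open sets
\cite[Theorem~6.2]{F}. So $i^*\cyc W$ is the pushforward of the class
$i^![\ol W]$ on $\ol W\times_YY'$. The restriction of this class to $W'$ is
$[W']$, since $W'$ is regularly embedded in $W$ with codimension $r$. By the
localization sequence \cite[Proposition~1.8]{F}, the class $i^![\ol W]$
differs from that of the closure of $W'$ by an $(e-r)$-cycle supported
outside $W$. This cycle maps into $\partial W\cap Y'$, so its pushforward is
zero.
\end{proof}

\section{Maps from Stable Curves}

We use two classical results.

\smallskip

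\emph{Stable curves} \cite{Kn}. For a finite set $S$ with $|S|\geq3$, stable
$S$-pointed curves of genus zero have a fine moduli space $\M_S$. It is
smooth and projective of dimension $|S|-3$, and the smooth curves are dense
in it. The forgetful morphism $\pi:\M_{S+t}\to\M_S$ is the universal curve.
If $S=A\amalg B$ with $|A|,|B|\geq2$, gluing the points $a$ and $b$ gives a
closed immersion of codimension one
\[\iota:\M_{A+a}\times\M_{B+b}\longrightarrow\M_S.\]

\emph{Morphisms} \cite[I.1.10, II.1.7]{Ko}. Let $C\to T$ be a flat projective
family of nodal curves with a section $x$ in its smooth locus. The morphisms
of a given class from the fibers to $V$ form a quasi-projective $T$-scheme.
Evaluation at $x$ maps it to $V\times T$. This map is smooth at $f$, of
relative dimension $h^0(f^*T_V(-x))$, whenever $H^1(f^*T_V(-x))=0$.

\begin{lem}\label{vanish}
Let $C$ be a connected nodal curve of genus zero over an algebraically closed
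field, $x$ a smooth point, and $f:C\to V$ a morphism of class $\beta$. Then
$H^1(f^*T_V(-x))=0$ and $h^0(f^*T_V(-x))=c(\beta)$. In particular,
$c(\beta)\geq0$.
\end{lem}

\begin{proof}
Let $C=\pp^1$ and let $\mathcal O(a)$ be a summand of $f^*T_V$. Convexity,
applied to $u\mapsto f(u^2)$, gives $2a\geq-1$. Thus $a\geq0$ and $H^1$
vanishes. A reducible $C$ has a component $E$ not containing $x$ which meets
the union $C'$ of the others in a single point $y$. The vanishing follows by
induction from
\[0\to f^*T_V|_E(-y)\to f^*T_V(-x)\to f^*T_V|_{C'}(-x)\to0.\]
Riemann-Roch then gives $h^0$.
\end{proof}

\begin{defn}
For $|S|\geq3$ let $W_S(\beta)$ be the scheme of triples $(C,x,f)$, where
$(C,x)\in\M_S$ and $f:C\to V$ has class $\beta$. We map it to
$Y_S=V^S\times\M_S$ by
\[\phi(C,x,f)=\bigl((f(x_s))_{s\in S},(C,x)\bigr).\]
\end{defn}

By Lemma~\ref{vanish}, evaluation at any one marked point gives a smooth
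morphism $W_S(\beta)\to V\times\M_S$ of relative dimension $c(\beta)$. So
$W_S(\beta)$ is smooth of pure dimension $m+c(\beta)+|S|-3$, and the open
subscheme $W_S^\circ(\beta)$ where $C$ is smooth is dense.

\begin{lem}\label{cost}
Let $k\subset\kappa\subset K$ be fields, with $K$ algebraically closed. Let
$f:\pp^1_K\to V_K$ be a morphism and put $c=\deg f^*T_V$.
\begin{enumerate}
\item If $f(y)\in V(\kappa)$ for some $y\in\pp^1(\kappa)$, then $f$ is
defined over an extension of $\kappa$ of transcendence degree at most $c$.
\item If $f$ is not constant, then $c\geq1$. If moreover $q,q'$ are
$K$-points of its image and $q\in V(\kappa)$, then $q'$ is defined over an
extension of $\kappa$ of transcendence degree at most $c-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphisms of the same class as $f$ which send $y$ to $f(y)$ form a
$\kappa$-scheme $H$ of dimension $c$. This proves (1).

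For (2), choose the coordinate $u$ so that $f(0)=q$ and, unless $q'=q$, so
that $f(\infty)=q'$. Take $y=0$. The morphisms $u\mapsto f(\lambda u)$, for
$\lambda\in K^*$, are infinitely many $K$-points of $H$ with the same value
at $\infty$. So the fiber over $f(\infty)$ of the evaluation map
$H\to V_\kappa$ at $\infty$ has positive dimension. Hence the field generated
by $f(\infty)$ has transcendence degree at most $c-1$ over $\kappa$. Taking
$\kappa=K$ shows that $c\geq1$.
\end{proof}

\section{Bubbles}

\begin{prop}\label{main}
Let $s\in S$ and let $Y_S\to V\times\M_S$ be the corresponding projection.
For any completion of $W=W_S(\beta)$, all fibers of
$\partial W\to V\times\M_S$ have dimension less than $c(\beta)$.
\end{prop}

\begin{proof}
Let $z$ be any point of $\partial W$, not necessarily closed, and let
$\kappa_0$ be the residue field of its image in $V\times\M_S$. We must show
that $z$ has transcendence degree less than $c(\beta)$ over $\kappa_0$.

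\smallskip

\emph{Step I (A surface).} Choose $w\in\ol W\setminus W$ over $z$. As
$W^\circ$ is dense in $\ol W$, there are a discrete valuation ring $R$, with
algebraically closed residue field $K$, and a morphism $\spec R\to\ol W$
which sends the closed point to $w$ and the generic point $\eta$ into
$W^\circ$ \cite[II.7.1.7, $0_{\mathrm{III}}$.10.3.1]{EGA}. Its projection to
$\M_S$ gives a stable curve $(C,x)$ over $R$. The generic fiber
$C_\eta\cong\pp^1_\eta$ carries a morphism $f$ to $V$. The coordinates
$z_i\in V(K)$ of $z$ are the specializations of the points $f(x_i(\eta))$.

A rational map from a regular fibered surface to a projective scheme becomes
a morphism after finitely many blow-ups of closed points
\cite[Theorem~9.2.7]{L}. Applying this to
$\pp^1_R\dashrightarrow C\times V$, we obtain
\[(\psi,f):X\longrightarrow C\times V.\]
The special fiber of $X$ is a divisor $\sum n_EE$ with $E\cong\pp^1_K$ and
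$n_E\geq1$. Put $c_E=\deg f^*T_V|_E$. These numbers are non-negative, and
degrees are constant in flat families, so
\begin{equation}\label{degree}
\sum c_E\leq\sum n_Ec_E=c(\beta).
\end{equation}

The surface $C$ is normal, because it is Cohen-Macaulay and is regular away
from the nodes of its special fiber $C_0$. Hence the birational morphism
$\psi$ has connected fibers and is an isomorphism outside finitely many
points of $C_0$. Each component of $C_0$ is therefore dominated by exactly
one $E$, which maps isomorphically onto it. Call these $E$ \emph{principal},
and identify them with the components of $C_0$. The remaining $E$ are
contracted by $\psi$. Call such an $E$ a \emph{bubble} if $f|_E$ is not
constant.

\smallskip

\emph{Step II (There is a bubble).} Otherwise $f$ is constant on the fibers
of $\psi$. The image of $X$ in $C\times V$ is then finite and birational over
the normal scheme $C$, so it is the graph of a morphism $C\to V$. This is an
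$R$-point of $W$ which agrees at $\eta$ with our $R$-point of $\ol W$. Since
$\ol W$ is separated, we get $w\in W$, a contradiction.

\smallskip

\emph{Step III (Counting parameters).} Begin with the algebraic closure of
$\kappa_0$ in $K$. Over this field are defined the point $z_s$, the curve
$C_0$, its components, and its special points (nodes and marked points). We
enlarge the field by two kinds of moves.

(a) \emph{Along a principal component $E$.} Suppose that the value of $f|_E$
at one special point is defined over the current field. By
Lemma~\ref{cost}(1), its values at all special points of $E$ are defined over
an extension of transcendence degree at most $c_E$.

(b) \emph{Across a special point $y$.} The set $T_y=f(\psi^{-1}(y))$ in $V_K$
is connected. It is thus either one point or the union of the images of the
bubbles over $y$. Any two of its $K$-points are joined by a chain of such
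images in which no bubble occurs twice. Suppose that one of the two is
defined over the current field. By Lemma~\ref{cost}(2), the other is defined
over an extension of transcendence degree at most $\sum(c_E-1)$, summed over
the bubbles over $y$.

The set $T_y$ contains $f|_E(y)$ for every principal $E$ through $y$. If $y$
is the $i$-th marked point, it also contains $z_i$, because the section $x_i$
lifts to $X$. So we can start from $z_s$ and move outwards through the tree
$C_0$, using every component and every special point once. At the end all the
$z_i$ are defined over a field whose transcendence degree over $\kappa_0$ is
at most
\[\sum_{E\text{ principal}}c_E+\sum_{E\text{ a bubble}}(c_E-1).\]
By \eqref{degree} and Step~II, this is less than $c(\beta)$.
\end{proof}

\part{Correspondences}

\section{One Vertex}

\begin{defn}
For $|S|\geq3$ put $I_S(\beta)=\cyc{W_S(\beta)}\in A_*(Y_S)$.
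\end{defn}

These classes are visibly compatible with bijections of $S$. From now on, $p$
denotes a projection which drops one factor $V$, and $\Delta$ the diagonal
which identifies two factors $V$. For $L\in\operatorname{Pic}V$ we write
$L_t$ for the first Chern class of $L$ on the factor $t$.

\begin{prop}\label{vertex}
For $|S|\geq3$ the following identities hold.
\begin{enumerate}
\item \emph{(Mapping to a point).} $I_S(0)=[V\times\M_S]$, with $V$ embedded
diagonally in $V^S$.
\item \emph{(Forgetting a tail).} $p_*I_{S+t}(\beta)=\pi^*I_S(\beta)$.
\item \emph{(Divisor).}
$\pi_*p_*\bigl(L_t\cdot I_{S+t}(\beta)\bigr)=\beta(L)\,I_S(\beta)$.
\item \emph{(Splitting).} If $S=A\amalg B$ with $|A|,|B|\geq2$, then
\[\iota^*I_S(\beta)=\sum_{\beta_1+\beta_2=\beta}
p_*\Delta^*\bigl(I_{A+a}(\beta_1)\times I_{B+b}(\beta_2)\bigr).\]
\end{enumerate}
In (2) and (3), $p$ drops the factor $t$. In (4), $\Delta$ identifies the
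factors $a$ and $b$, and $p$ drops the resulting factor.
\end{prop}

\begin{proof}
Write $W=W_S(\beta)$, of dimension $e$, and fix a completion $\ol W$.

(1) Morphisms of class zero are constant. So the \'etale morphism
$W_S(0)\to V\times\M_S$ is bijective on geometric points, hence an
isomorphism.

(2) The curve $\Gamma=\ol W\times_{\M_S}\M_{S+t}$ is flat over $\ol W$. The
complement of the marked sections over $W^\circ$ is therefore dense in
$\Gamma$, and this open set is $W^\circ_{S+t}(\beta)$. Thus the pushforward
of $[\Gamma]$ to $V^S\times\M_{S+t}$ is $p_*I_{S+t}(\beta)$. By flat base
change \cite[Proposition~1.7]{F} it is also $\pi^*I_S(\beta)$.

(3) Let $\Gamma'\subset\Gamma\times V$ be the closure of the graph of the
universal morphism $f$, which is defined over $W$. It is a completion of
$W^\circ_{S+t}(\beta)\to Y_{S+t}$. The pushforward of $L_t\cdot[\Gamma']$ to
$\ol W$ has dimension $e$, so it can be computed over the generic points.
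There it is the degree of $f^*L$. Hence it equals $\beta(L)[\ol W]$. Now push
forward to $Y_S$.

(4) Write $W_1=W_{A+a}(\beta_1)$ and $W_2=W_{B+b}(\beta_2)$, of dimensions
$e_1$ and $e_2$. Over the image of $\iota$, the universal curve is obtained
by gluing two curves along sections. So the part of $W$ lying over this
divisor is, as a scheme,
\[\coprod_{\beta_1+\beta_2=\beta}W_1\times_VW_2.\]
It is smooth of dimension $e-1$, and only finitely many of its pieces are
non-empty. By Proposition~\ref{main}, the part of $\partial W$ over the
divisor has dimension less than $c(\beta)+m+|S|-4=e-1$.
Lemma~\ref{restrict} gives
\[\iota^*I_S(\beta)=\sum p_*\cyc{W_1\times_VW_2},\]
where $W_1\times_VW_2$ is mapped to
$Y'=Y_{A+a}\times_VY_{B+b}$.

It remains to see that
$\cyc{W_1\times_VW_2}=\Delta^*(\cyc{W_1}\times\cyc{W_2})$. We apply
Lemma~\ref{restrict} to $W_1\times W_2$ and $Y'$. For the completion
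$\ol W_1\times\ol W_2$ the limit set is
\[\bigl(\partial W_1\times\phi(\ol W_2)\bigr)\cup
\bigl(\phi(\ol W_1)\times\partial W_2\bigr).\]
Project to $V$ by the factor $a$ or $b$. By Proposition~\ref{main}, all
fibers of $\partial W_i$ have dimension less than $e_i-m$. Since $W_i$ is
smooth over $V$, all fibers of $\phi(\ol W_i)=\phi(W_i)\cup\partial W_i$ have
dimension at most $e_i-m$. So the limit set meets $Y'$ in dimension less than
$e_1+e_2-m$. This is the dimension of the smooth scheme $W_1\times_VW_2$, and
the lemma applies.
\end{proof}

Forests may have vertices of valence less than three. As is customary, we
define their classes by the divisor equation. From here on, Chow groups have
rational coefficients.

\begin{defn}\label{small}
Let $|S|\leq2$ and $\beta\neq0$. Put $\M_S=\spec k$ and $Y_S=V^S$. Fix an
ample sheaf $H$ and define, by descending induction on $|S|$,
\[I_S(\beta)=\frac1{\beta(H)}\,p_*\bigl(H_t\cdot I_{S+t}(\beta)\bigr).\]
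\end{defn}

Identity (3) then holds for these $S$ and every $L$, so the choice of $H$
does not matter. Indeed, push $L_tH_{t'}\cdot I_{S+t+t'}(\beta)$ forward to
$Y_S$, removing $t$ and $t'$ in either order. By descending induction the two
results are $\beta(H)\,p_*(L_t\cdot I_{S+t}(\beta))$ and
$\beta(L)\beta(H)\,I_S(\beta)$.

\section{Forests}

A \emph{stable forest} $\tau$ is a finite graph with tails and without
cycles, together with a class $\beta_v\in H_2(V)^+$ for each vertex $v$, such
that vertices of class zero have valence at least three. Let $F(v)$ be the
set of flags (tails and halves of edges) at $v$. Let $S_\tau$ be the set of
tails, $E_\tau$ the set of edges, $O_\tau=S_\tau\amalg E_\tau$, and
$\chi(\tau)$ the number of connected components. Put
\[\M_\tau=\prod_v\M_{F(v)},\qquad Y_\tau=V^{O_\tau}\times\M_\tau.\]
One diagonal for each edge gives an embedding
$\delta_\tau:Y_\tau\to\prod_vY_{F(v)}$.

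\begin{defn}
We set
\[\tI(\tau)=\delta_\tau^*\Bigl(\prod_vI_{F(v)}(\beta_v)\Bigr)
\in A_{d(\tau)}(Y_\tau),\]
where the product is the exterior one. The dimension is
\[d(\tau)=\chi(\tau)(m-3)+\sum_vc(\beta_v)+|S_\tau|-|E_\tau|.\]
\end{defn}

\begin{prop}\label{forest}
These classes have the following properties.
\begin{enumerate}
\item \emph{(Products).}
$\tI(\sigma\amalg\tau)=\tI(\sigma)\times\tI(\tau)$.
\item \emph{(Gluing tails).} If $\sigma$ arises from $\tau$ by gluing two
tails to an edge, then $\tI(\sigma)=\Delta^*\tI(\tau)$.
\item \emph{(Forgetting a tail).} Let $\tau$ arise from $\sigma$ by adding a
tail $t$ at $v$. Then
$\pi_*p_*(L_t\cdot\tI(\tau))=\beta_v(L)\,\tI(\sigma)$. If $v$ has valence at
least three in $\sigma$, then also $\pi^*\tI(\sigma)=p_*\tI(\tau)$.
\item \emph{(Contracting an edge).} Let $v$ be a vertex of $\sigma$, and let
$F(v)=A\amalg B$ with $|A|,|B|\geq2$. Let the $\tau_i$ arise by separating
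$A$ from $B$ with a new edge, one $\tau_i$ for each decomposition
$\beta_v=\beta_1+\beta_2$. Then
$\iota^*\tI(\sigma)=\sum_ip_*\tI(\tau_i)$, where $p$ drops the new edge.
\item \emph{(Removing a tripod).} Let $v$ be a vertex of $\tau$ of class zero
and valence three, with a tail $t$ and at least one edge. Let $\sigma$ arise
by deleting $v$ and $t$ and joining the other two elements of $O_\tau$ at $v$
into one. Sending all three to the joined one defines $O_\tau\to O_\sigma$,
and hence $j:Y_\sigma\to Y_\tau$. Then $\tI(\tau)=j_*\tI(\sigma)$.
\item \emph{(Mapping to a point).} If $\tau$ is non-empty and connected and
all $\beta_v$ vanish, then $\tI(\tau)=[V\times\M_\tau]$, with $V$ embedded
diagonally.
\end{enumerate}
\end{prop}

\begin{proof}
Properties (1) and (2) hold by definition.

For (3) and (4), take the corresponding identity at $v$ from the previous
section, multiply by the classes of the other vertices, and pull back along
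the diagonals of the edges of $\sigma$. This pullback commutes with $p_*$,
$\pi^*$, $\pi_*$, $\iota^*$ and $L_t$, since these act on other factors of
the product.

In (5), the class at $v$ is that of the small diagonal of $V^3$, which has
codimension $2m$. Its inverse image in $Y_\tau$ is $j(Y_\sigma)$, which is
smooth of the same codimension. So it pulls back to $j_*[Y_\sigma]$. The
product of the classes at the other vertices restricts to $\tI(\sigma)$ on
$Y_\sigma$. Now use the projection formula.

In (6), every vertex contributes a small diagonal. Their product meets
$Y_\tau$ in $V\times\M_\tau$, which is smooth of the expected dimension
$d(\tau)$.
\end{proof}

\section{The Gromov-Witten Transformation}

We now restate Proposition~\ref{forest} in the language of
\cite[Sections~6 and~9]{BM}. All spaces involved are smooth projective
schemes, so ordinary Chow motives suffice.

The \emph{absolute stabilization} $\tau^s$ of a stable forest consists of its
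vertices of valence at least three, with all their flags and without their
classes. Two flags form an edge of $\tau^s$ if they are joined in $\tau$ by
an edge, or by a chain of edges through vertices of valence two. Thus
$\M_{\tau^s}=\M_\tau$. A tail of $\tau^s$ also begins such a chain in $\tau$,
which ends in a tail or at a vertex of valence one. We choose an edge or tail
of this chain at which to evaluate, and call it the \emph{place} of the given
tail. The places define a projection $V^{O_\tau}\to V^{S_{\tau^s}}$.

\begin{defn}
Let $I(V,\tau)$ be the pushforward of $\tI(\tau)$ to
$V^{S_{\tau^s}}\times\M_{\tau^s}$. As a correspondence, it is a homomorphism
of motives
\[I(V,\tau):h(V)^{\otimes S_{\tau^s}}(m\chi(\tau^s))\longrightarrow
h(\M_{\tau^s})(\deg\tau),\]
where $\deg\tau=m\chi(\tau^s)+\dim\M_\tau-d(\tau)$.
\end{defn}

An object of the category $\widetilde{\mathfrak T}_s(V)_{\mathrm{cart}}$ is a
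finite family $(\tau_i)$ of stable forests with a common absolute
stabilization $\rho$. The sum $\oplus$ is the union of two families over the
same $\rho$, and $(\tau_i)\otimes(\sigma_j)=(\tau_i\amalg\sigma_j)$. The
morphisms are composed of isomorphisms and elementary morphisms
$(\tau_i)\to(\sigma_j)$. An elementary morphism performs one of the four
operations in the table below on $\rho$. It also distributes the $\tau_i$
among the $\sigma_j$, in such a way that those assigned to $\sigma_j$ are
related to it by the same operation, as in Proposition~\ref{forest}. (There
is only one of them, unless an edge is contracted.) Places must be respected:
a tail of $\rho$ is glued or forgotten by gluing or forgetting its place, and
the places of the surviving tails correspond.

The two contravariant functors $h(V)^{\otimes S}(m\chi)$ and $h(\M)$ depend
only on $\rho$. They act on elementary morphisms as follows.
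\[
\begin{array}{l|c|c}
 & h(V)^{\otimes S}(m\chi) & h(\M)\\ \hline
\text{gluing two tails} & \Delta_*p^* & \mathrm{id}\\
\text{forgetting a tail at a vertex of valence}\geq4 & p^* & \pi^*\\
\text{removing a tripod with its tail }t & p^* & \mathrm{id}\\
\text{contracting an edge} & \mathrm{id} & \iota^*
\end{array}
\]

\begin{them}\label{gw}
Let $V$ be a convex variety over any field. Then
$(\tau_i)\mapsto\sum_iI(V,\tau_i)$ is a natural transformation
\[I:h(V)^{\otimes S}(m\chi)\longrightarrow h(\M)\]
of functors from $\widetilde{\mathfrak T}_s(V)_{\mathrm{cart}}$ to graded
Chow motives. It preserves $\oplus$, $\otimes$ and degrees, and it has the
following two properties.
\begin{enumerate}
\item \emph{(Mapping to a point).} If $\tau$ is non-empty, connected and of
class zero, then $I(V,\tau)$ is the multiplication
$h(V)^{\otimes S_\tau}\to h(V)$ followed by the correspondence
$[V\times\M_\tau]$.
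\item \emph{(Divisor).} Let $\tau$ arise from $\sigma$ by adding a tail at a
vertex $v$ of $\sigma^s$. Then for all $L\in\operatorname{Pic}V$,
\[\pi_*\circ I(V,\tau)\circ(\mathrm{id}\otimes c_1(L))
=\beta_v(L)\,I(V,\sigma).\]
\end{enumerate}
\end{them}

\begin{proof}
To precompose a correspondence with $p^*$ or $\Delta_*$ is to apply $p_*$ or
$\Delta^*$ to its cycle class \cite[Proposition~16.1.1]{F}. So naturality for
the four rows of the table amounts to
\begin{align*}
I(V,\sigma)&=p_*\Delta^*I(V,\tau), & \pi^*I(V,\sigma)&=p_*I(V,\tau),\\
I(V,\sigma)&=p_*I(V,\tau), & \iota^*I(V,\sigma)&=\sum_iI(V,\tau_i).
\end{align*}
These are Properties (2), (3), (5) and (4) of Proposition~\ref{forest},
pushed forward to the places of the tails of $\sigma^s$. Naturality for
isomorphisms, and compatibility with $\oplus$ and degrees, hold by
construction. Compatibility with $\otimes$ is Property~(1). The last two
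assertions are the pushforwards of Property~(6) and of the first formula in
Property~(3).
\end{proof}

\begin{rmks}
(1) If all valences are at least three, nothing has been divided, and all the
identities hold with integer coefficients.

(2) The axiom \cite[(2.7)]{KM} asks that $p_*I_S(\beta)=0$ for $|S|=3$ and
$\beta\neq0$. This is clear here: rescaling $\pp^1$ changes $f$ but not
$(f(0),f(\infty))$.
\end{rmks}

\begin{rmk}\label{places}
If all valences are at least three, the places are the tails themselves and
there is no condition on them. In general, the 1995 text of \cite{BM} takes
the first member of each chain as the place, and does not state that
morphisms must respect places. Naturality is false without this condition.
For $V=\pp^1$, let $\sigma$ consist of two tripods joined through a vertex of
valence two and degree one, and cut one edge to obtain $\tau$. Then
$I(V,\sigma)$ is the non-zero class of $\{(q,q,q',q')\}\subset V^4$, whereas
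evaluation at the flags of the tripods gives $I(V,\tau)=0$. The final version
of \cite{BM} includes a choice of places in the data, under the name of an
orbit map (see \cite{B2}). Our proof allows every choice. We also follow the
proof of \cite[Theorem~7.5]{BM} in taking a removed tripod to have class zero
in $\tau_i$. Otherwise the morphism would not preserve degrees.
\end{rmk}

\section{Comparison with Stable Maps}

Let $\M_{0,S}(V,\beta)$ be the stack of stable maps of genus zero, and let
$\M(V,\tau)$ be the fibered product of the $\M_{0,F(v)}(V,\beta_v)$ over one
copy of $V$ for each edge. The classes of \cite{BM} are defined as
pushforwards of $[\M(V,\tau)]$, in the sense of \cite{V}. This definition
presupposes that the stacks are proper Deligne-Mumford stacks with
stabilization morphisms, which is why \cite{BM} bounds the degrees by the
characteristic. In this section only, we work in that setting.

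\begin{prop}\label{compare}
The pushforward of $[\M(V,\tau)]$ to $Y_\tau$ is $\tI(\tau)$. Hence the
$I(V,\tau)$ are the Gromov-Witten classes of \cite[Definition~9.1]{BM}
associated with the fundamental classes.
\end{prop}

\begin{proof}
For a finite set $N$ with $|S\amalg N|\geq3$, let
$U_N\subset W_{S\amalg N}(\beta)$ be the open set where $(C,(x_s)_{s\in S},f)$
is a stable map. It is also open in the $N$-fold fibered power of the smooth
locus of the universal curve over $\M_{0,S}(V,\beta)$. Every nodal curve
becomes stable when enough points are added, so the $U_N$ form a smooth cover
of this stack. It follows that the stack is smooth of dimension
$m+c(\beta)+|S|-3$, that each evaluation map to $V$ is smooth, and that the
maps with smooth source are dense.

For $|S|\geq3$ this dense open substack is $W_S^\circ(\beta)$. So the
fundamental class pushes forward to $I_S(\beta)$.

For $|S|\leq2$, let $\Gamma$ be the universal curve over
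$\M_{0,S}(V,\beta)$. It shares a dense open substack with
$\M_{0,S+t}(V,\beta)$, so the two have the same pushforward to $V^{S+t}$.
Moreover $H_t\cdot[\Gamma]$ pushes forward to
$\beta(H)[\M_{0,S}(V,\beta)]$. Thus the pushforwards of the fundamental
classes obey the recursion of Definition~\ref{small}, and again equal
$I_S(\beta)$.

Finally, build each tree of $\tau$ by attaching one vertex at a time. Each
step is a base change of a smooth evaluation map. So $\M(V,\tau)$ is smooth
of dimension $d(\tau)$, and its class is $\delta_\tau^!$ of the product of
the classes at the vertices. Gysin maps commute with proper pushforward,
which gives the claim.
\end{proof}

\begin{rmk}
The proof in \cite{BM} passes through the statement that the
$[\M(V,\tau)]$ form an orientation \cite[Definition~7.1, Theorem~7.5]{BM}.
We did not need it, but the cover $U_N$ recovers it by essentially the
original argument, once the morphisms in its formulation are given. The
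axioms on constant maps, products and flat pullback hold for fundamental
classes by definition. The axiom on cutting edges follows from the smoothness
and the dimensions just found.

The last axiom is trivial for tripods. For $g=\iota$ or $\pi$ at a vertex $v$
of $\sigma$, it asks that $\sum_i[\M(V,\tau_i)]$ push forward to
$g^![\M(V,\sigma)]$ on the base change $P$ of $\M(V,\sigma)$ under $g$. Put
$S=F(v)$. The morphism $\M_{S\amalg N}\to\M_S$ is a tower of universal
curves. So it is flat, and the curves needing no contraction are dense in
each fiber. By the cover $U_N$, and since $\M(V,\sigma)$ is smooth over
$\M_{0,S}(V,\beta_v)$, the same holds for $\M(V,\sigma)\to\M_S$. Hence
$g^![\M(V,\sigma)]=[P]$. Moreover, the dense open part of
$\coprod_i\M(V,\tau_i)$ where the curves at the vertices over $v$ are smooth
maps isomorphically onto a dense open part of $P$. This proves the axiom.
\end{rmk}

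\end{document}
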